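\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Schoenberg's theorem on convex sets and Gaussian width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a convex subset $K$ of Hilbert space, we study the continuous functions $\varphi$ such that
$$\int_K\int_K\varphi(|x-y|)\,d\mu(x)d\mu(y)\ge0$$
for every signed measure $\mu$. On the whole space these are the mixtures of Gaussians, by a theorem of Schoenberg. We prove that his theorem holds on a bounded convex set if and only if the set has infinite Gaussian width. When the width is finite there are such functions with arbitrarily small support, and we give sharp dimension-free estimates for their size.

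It follows that the classification of the metric transforms that embed isometrically in Hilbert space holds on $K$ exactly when the snowflakes of $K$ lie on no Hilbert sphere.
\end{abstract}

\maketitle

\section{Introduction}

The link between energy integrals and isometric embeddings goes back to Schoenberg \cite{Sch} (see also \cite{vNS}). Write $|\cdot|$ for the norm of $\ell_2$ and $d_2$ for its distance. A continuous function $\varphi$ is \emph{positive definite on} $K\subset\ell_2$ if
$$\int_K\int_K\varphi(|x-y|)\,d\mu(x)d\mu(y)\ge0$$
for all finitely supported signed measures $\mu$ on $K$. Schoenberg proved that for $K=\ell_2$ the only such functions are the \emph{Gaussian mixtures}
\begin{equation}\label{mix}
\varphi(r)=\int_{[0,\infty)}e^{-sr^2}\,d\nu(s),\qquad \nu\ge0.
\end{equation}
From this he obtained all the functions $\omega$ for which $(\ell_2,\omega(d_2))$ is isometric to a subset of $\ell_2$. The snowflakes $\omega(r)=r^\alpha$, $0<\alpha<1$, are the best known examples. Here we determine the convex sets on which these two classifications remain true.

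For a set $K$ of diameter at most one, let $\mathcal P(K)$ be the class of continuous functions $\varphi:[0,1]\to\R$ with $\varphi(0)=1$ that are positive definite on $K$. The \emph{Gaussian width} of a bounded set $K\subset\R^n$ is
$$w(K)=\E\sup_{x\in K}\langle x,G\rangle,$$
where $G$ is a standard Gaussian vector. For $K\subset\ell_2$ we take the supremum over finite subsets. The sets with $w(K)<\infty$ are the Gaussian bounded sets of probability theory.

Rudin \cite{Rud} showed that a radial function which is positive definite on a Euclidean ball extends to one on $\R^n$; see also Nussbaum \cite{Nus} and, for domains containing large balls, Lu \cite{Lu}. This transfers Schoenberg's theorem to sets that contain balls of a fixed radius in every dimension. It does not cover any compact set. Nor does it cover the cross-polytopes $B_1^n$, whose $k$-dimensional balls have radius $O(k^{-1/2})$.

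For general convex bodies, earlier work concerns particular kernels. Alexander and Stolarsky \cite{AS} studied the maximal energy $M_p(K,d_2)$, which is the least $M$ such that $M-r^p$ is positive definite on $K$. It determines the \emph{Schoenberg radius} $\sqrt{M_{2\alpha}(K,d_2)/2}$, the least radius of a Hilbert sphere that contains $(K,d_2^\alpha)$. Hinrichs, Nickolas and Wolf \cite{HNW} computed $M_1$ for Euclidean balls. Carando, Galicer and Pinasco \cite{CGP} treated ellipsoids and the balls $B_q^n$, $1<q\le2$, and their Lemma~2.7 gives
\begin{equation}\label{cgp}
M_p(K,d_2)\le C_p\,w(K)^p,\qquad 0<p<2.
\end{equation}
Meckes \cite{Me1,Me2} proved related bounds for the kernel $e^{-r}$, in the language of magnitude.

Since $M-r^p$ is not of the form \eqref{mix}, a finite Schoenberg radius is an obstruction to Schoenberg's theorem. We prove that for convex sets it is the only one. By Theorem~\ref{rigid}, if $K$ is convex and $w(K)=\infty$, then every $\varphi\in\mathcal P(K)$ is a Gaussian mixture. The same holds for a function that is positive definite on each member of a family of convex bodies of diameter one and unbounded widths. Convexity cannot be dropped, as the inner product on a Hilbert sphere shows.

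When the width is finite the classification fails in a strong way. Gaussian mixtures are positive and analytic for $r>0$, but Theorem~\ref{range} shows that every Gaussian bounded set carries positive definite functions of arbitrarily small support. The two statements have a common quantitative form. Put
$$\Theta(K)=\sup\{\varphi(\tfrac14):\ \varphi\in\mathcal P(K)\text{ nonincreasing},\ \varphi=0\text{ on }[\tfrac12,1]\}.$$
In Theorem~\ref{sharp} we show that every convex body of diameter one, in any dimension, satisfies
$$e^{-Cw(K)^2}\le\Theta(K)\le Ce^{-cw(K)^2}.$$
The consequences for isometric embeddings are collected in Theorem~\ref{embed}.

The proof of Theorem~\ref{rigid} borrows three classical ideas. Self-adjoint extensions have been used in the study of locally defined positive definite functions since Krein; see \cite{Nus} for the radial case. Our extrapolation step is modelled on Beurling's gap theorem \cite[Chapter VII]{Koo}. The contributions of the different scales are added by Talagrand's partitioning scheme \cite{Tal}.

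The letters $c,C$ denote positive constants which may change from line to line. They are absolute unless we say otherwise.

\section{Positive definite functions: the results}

\subsection{Convex sets of unbounded width}

The following is our main result. The family in its statement may consist of a single set.

\begin{theorem}\label{rigid}
Let $\mathcal K$ be a family of convex subsets of $\ell_2$ of diameter one, with $\sup_{K\in\mathcal K}w(K)=\infty$. If $\varphi\in\mathcal P(K)$ for every $K\in\mathcal K$, then $\varphi$ has the form \eqref{mix} on $[0,1]$.
\end{theorem}

In the variable $t=r^2/2$, a Gaussian mixture is the value at $\beta=0$ of a bounded solution $\int e^{-ts^2}\cos(\beta s)\,d\nu(s)$ of the heat equation. We will construct such a solution, approximately, on an interval of $\beta$ whose length is proportional to $w(K)$. We start by passing to a cylinder.

\begin{lemma}\label{cyl}
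Let $K$ be convex of diameter one, $w(K)\ge W\ge4$, $0<\theta\le\frac1{100}$ and $\varphi\in\mathcal P(K)$. There are $n\ge W^2/4$ and a convex body $L\subset\R^{n-1}$, with $\operatorname{diam}L\le\theta$ and $w(L)\ge\theta W/4$, such that $\varphi$ is a uniform limit on $[0,1]$ of smooth radial functions on $\R^n$ which are bounded by one and positive definite near $L\times[0,1-5\theta]$.
\end{lemma}

\begin{proof}
After a translation, $K$ contains a polytope $K_0$ with $w(K_0)\ge W-1$ that contains a segment $[0,(1-\theta)e]$, $|e|=1$. Let $Q$ be the projection onto $e^\perp$, and identify the span of $QK_0$ with $\R^{n-1}$. Then $W/2\le w(QK_0)\le\sqrt n$. For $x\in K_0$ and $\theta\le t\le1-3\theta$,
$$\theta Qx+te=\theta x+(t-\theta\langle x,e\rangle)e\in\theta K_0+(1-\theta)K_0=K_0 .$$
Let $L$ be $\theta QK_0$ shrunk by one half about an interior point. Extend $\varphi$ by a constant beyond $1$, and convolve it twice with a radial mollifier on $\R^n$.
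\end{proof}

Until Proposition~\ref{key} we work in the following setting. We have $n\ge4$ and $0<100d\le Z\le1$. The set $L\subset\R^{n-1}$ is compact and convex, of diameter at most $d$. The function $\varphi$ is smooth and radial on $\R^n$, bounded by one, and positive definite near $Y=L\times[0,Z]$. We put $N=n-2$ and $D^2=-\Delta/N$, so that $P(D)$ is defined for every even real polynomial $P$.

The energy is a nonnegative quadratic form on the span of the distributions $P(D)\delta_x$, $x\in Y$. Let $\mathcal H$ be the resulting Hilbert space and $\Phi(x)$ the class of $\delta_x$, so that $\|\Phi(x)\|\le1$. The operator $D^2$ is densely defined and symmetric on $\mathcal H$. It is nonnegative, because $N\langle D^2u,u\rangle$ is the sum of the energies of the $\partial_iu$. Write its Friedrichs extension as $S^2$, with $S\ge0$. Then
\begin{equation}\label{poly}
\langle P(S)\Phi(x),\Phi(y)\rangle=P(D)\varphi(|x-y|).
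\end{equation}
For a function $F$ that is not a polynomial, $\langle F(S)\Phi(x),\Phi(y)\rangle$ need not depend only on $|x-y|$. So we try to approximate by polynomials the functions
$$J_\beta(s)=I^8\cos(\beta s)=\frac1{s^8}\Big(\cos\beta s-\sum_{i=0}^3\frac{(-1)^i(\beta s)^{2i}}{(2i)!}\Big),$$
where $I$ denotes integration from $0$ in the variable $\beta$. Note that $s^2J_\beta=I^6(1-\cos\beta s)$, and that $(1+s^2)|J_\beta(s)|\le(1+|\beta|)^8$ for real $s$.

A \emph{lift} is a $1$-Lipschitz function $\zeta:L\to[0,Z]$, and we write $x_\zeta=(x,\zeta(x))$. For $0\le b\le1$, a probability measure $\mu$ on $L$ is \emph{$(b,\delta)$-good} if there are even real polynomials $P_{x,\beta}$, of bounded degree and with bounded Borel coefficients, such that
\begin{equation}\label{good}
\Big\|(1+S^2)\int g(x)\,(P_{x,\beta}-J_\beta)(S)\Phi(x_\zeta)\,d\mu(x)\Big\|\le\delta
\end{equation}
for all $\beta\in[0,b]$, all lifts $\zeta$ and all Borel functions $g:L\to[-1,1]$.

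A single scale of $L$ already produces good measures. In the next lemmas $j$ is an integer larger than a suitable absolute constant, and $m=2^{2^{j+1}}$.

\begin{lemma}\label{seed}
There is $c_1>0$ with the following property. If $a\ge4^{-j}$ and the mutual distances of $t_1,\dots,t_m\in L$ lie in $[a/2,21a]$, then $N\ge c2^j$, and the convex hull of these points carries a $\big(\min(1,c_1a2^{j/2}),e^{-c_12^j}\big)$-good measure.
\end{lemma}

\begin{proof}
Let $M$ be the largest integer with $200^{2M}\le m/2$, so that $c2^j\le M\le C2^j$. Comparing volumes gives $m\le85^n$, and hence $M\le N$.

Let $\mu$ be the law of $\frac{199}{200}\sum_{i\ge0}200^{-i}t_{l_i}$, with independent uniform indices $l_i$. Two sequences that first differ at place $i$ give points at distance at least $200^{-i}a/4$. So an open ball of radius $200^{-i}a/8$ has measure at most $m^{-i-1}$, and
\begin{equation}\label{neg}
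\int|x-y|^{-q}\,d\mu(x)\le2(8/a)^q\qquad(0\le q\le2M,\ y\in L).
\end{equation}

We claim that
\begin{equation}\label{reg}
\rho^i|\varphi^{(i)}(\rho)|\le(CM)^{i+1}\qquad(0<\rho\le30a,\ i\le M/2-2).
\end{equation}
For $x\in\operatorname{supp}\mu$, let $\xi_x\in\R^n$ be the unit vector with horizontal part $(x-t_1)/(60a)$ and positive last coordinate. Choose $\chi\in C_c^\infty(\frac12,2)$, equal to one near $1$, with $|\chi^{(i)}|\le(CM)^i$ for $i\le M$ (see \cite[Section 1.4]{Hor}). The points $(t_1,0)+t\rho\xi_x$, $0\le t\le2$, lie in $Y$. Pair $\Phi(t_1,0)$ with $\iint\chi(t)e^{i\lambda t}\Phi((t_1,0)+t\rho\xi_x)\,dt\,d\mu(x)$. The Cauchy--Schwarz inequality gives
$$\Big|\int\chi(t)\varphi(\rho t)e^{i\lambda t}dt\Big|^2\le\iint|A(\xi_x,\xi_y)|\,d\mu(x)d\mu(y),$$
where
$$A(\xi,\xi')=\iint\chi(t)\chi(t')e^{i\lambda(t-t')}\varphi(\rho|t\xi-t'\xi'|)\,dt\,dt'.$$
Put $\kappa=|\xi-\xi'|$, $\sigma=t-t'$ and $\tau=tt'+\sigma^2/\kappa^2$. Then $|t\xi-t'\xi'|^2=\kappa^2\tau$ and $(t+t')^2=4\tau-(4\kappa^{-2}-1)\sigma^2$. Therefore
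$$A=\int\varphi(\rho\kappa\sqrt\tau)\int e^{i\lambda\sigma}h\,d\sigma\,d\tau,\qquad h=\frac{\chi(t)\chi(t')}{t+t'},$$
and the support of $h$ has bounded area. Around each point of this support, $t$ and $t'$ are holomorphic in $\sigma$ on a disc of radius $c\kappa^2$, on which they change by at most $\frac14$. The Taylor polynomials of $\chi$ of degree $M$ are bounded by $e^{CM}$ on unit discs about their centers. So Cauchy's estimate gives $|\partial_\sigma^Mh|\le(CM/\kappa^2)^M$, and integration by parts gives $|A|\le(CM/\kappa^2|\lambda|)^M$. Since $|\xi_x-\xi_y|\ge|x-y|/(60a)$, it follows from \eqref{neg} that the Fourier transform of $\chi(t)\varphi(\rho t)$ is at most $\min(2,(CM/|\lambda|)^{M/2})$. Fourier inversion proves \eqref{reg}.

With $\vartheta=\rho\,\partial_\rho$, we have $\Delta^i=\rho^{-2i}\prod_{l<i}(\vartheta-2l)(\vartheta+N-2l)$ on radial functions. As $M\le N$, \eqref{reg} yields $|D^{2i}\varphi(\rho)|\le CM(CM/\rho^2)^i$ for $2i\le M/2-2$. Let $V=\int g(x)\Phi(x_\zeta)\,d\mu$. On the support of $\mu$ we have $|x-y|\le|x_\zeta-y_\zeta|\le30a$, so \eqref{poly} and \eqref{neg} give
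$$\|S^iV\|^2\le CM(CM/a^2)^i\qquad(2i\le M/2-2).$$
Let $k=\lfloor M/10\rfloor$, and let $P_{x,\beta}$ be the Taylor polynomial of $J_\beta$ of degree $2k-2$. For $\beta\le1$ its error is at most $(\beta s)^{2k}/(2k)!$. Thus the left side of \eqref{good} is at most $CM^2a^{-2}(C\beta^2/a^2M)^k$. The lemma follows, because $a^{-2}\le16^j$.
\end{proof}

To compare different scales we use the solution $(p,v)$, on $0<r\le\rho$, of
\begin{equation}\label{ode}
p'=rs^2v,\qquad v'=\frac Nr(v-p),\qquad p(\rho)=1,\quad v(\rho)=0.
\end{equation}
Both functions are even and entire in $s$, and
\begin{equation}\label{aver}
v(r)=\int_r^\rho N(r/t)^Np(t)\,\frac{dt}t .
\end{equation}

\begin{lemma}\label{odelem}
We have $|p|,|v|\le e^{\rho^2|\Im s|^2}$. If $s$ is real and $\eps\le r\le\rho/2$, then $|p|,|v|\le2e^{-c\min(N,\eps^2s^2)}$.
\end{lemma}

\begin{proof}
Let $E=|p|^2+r^2|s|^2|v|^2/N$. Since $\big|s^2-|s|^2\big|=2|s||\Im s|$,
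$$E'\ge2r\big(|s|^2|v|^2-2|s||\Im s||v||p|\big)\ge-2r|\Im s|^2E .$$
Together with $E(\rho)=1$ and \eqref{aver}, this proves the first assertion.

For real $s$, put $\theta=\frac12\min(1,\eps^2s^2/N)$ and $\tilde E=E-\theta pv$. For $r\ge\eps$ we have $|\theta pv|\le E/4$ and
$$\tilde E'\ge(2-\theta)rs^2v^2+\frac{\theta N}{2r}(p^2-v^2)\ge\frac{\theta N}{2r}E\ge\frac{2\theta N}{5r}\tilde E .$$
Hence $p^2\le\frac43(r/\rho)^{2\theta N/5}$, and \eqref{aver} gives $|v|\le2(r/\rho)^{\theta N/5}$.
\end{proof}

Suppose that $\mu$ is supported in the ball $B(x_0,\eps/2)$, where $x_0\in L$, and put $o=(x_0,0)$. For $\eps\le r\le Z$, the function $\sqrt{r^2-\min(|x-x_0|,r/2)^2}$ is a lift. We denote the lifted point by $x^r$, so that $|x^r-o|=r$ on the support of $\mu$. Fix a smooth function $\chi_0$ that vanishes near $(-\infty,1]$ and equals one on $[2,\infty)$. With $\chi(r)=\chi_0(r/\eps)$, set
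$$T_{r,\rho}(s)=\chi'\,(2p-v)-v\,(r\chi')'/N .$$
For real $s$ and $\rho\ge4\eps$, Lemma~\ref{odelem} gives
\begin{equation}\label{Tbound}
|T_{r,\rho}(s)|\le C\eps^{-1}e^{-c\min(N,\eps^2s^2)}.
\end{equation}
The next lemma therefore shows that the high frequencies of a good measure are barely seen from a distance.

\begin{lemma}\label{prop}
Let $\mu$ be as above and $(b,\delta)$-good. Let $\zeta$ be a lift and $y\in Y$, and suppose that $\rho(x)=|x_\zeta-y|$ lies between $4\eps$ and $R=\min(Z,150\eps)$ on the support of $\mu$. Let $F$ be even, entire and real on $\R$, with $|F(s)|\le(1+|s|)^{-12}e^{b|\Im s|/2}$. Then
$$\int\Big|\langle F(S)\Phi(x_\zeta),\Phi(y)\rangle-\int_\eps^{2\eps}\langle(FT_{r,\rho(x)})(S)\Phi(x^r),\Phi(o)\rangle\,dr\Big|\,d\mu(x)\le C\eta,$$
where $\eta=\delta+e^{-cb^2/\eps^2}$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the class of even entire functions $H$, real on $\R$, with
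$$|H(s)|\le(1+|s|)^{-10}\exp(b|\Im s|/2+R^2|\Im s|^2).$$
For such $H$ we have $s^8H(s)=\int_0^\infty f_H(\beta)\cos(\beta s)\,d\beta$, where $f_H(\beta)=\frac1\pi\int_\R s^8H(s)e^{i\beta s}ds$. Clearly $|f_H|\le C$. Moving the contour to $\Im s=\beta/4R^2$ gives $|f_H(\beta)|\le Ce^{-\beta^2/16R^2}$ for $\beta\ge b$. The moments of $f_H$ of orders $0,2,4,6$ vanish, so $H=\int_0^\infty f_H(\beta)J_\beta\,d\beta$. Define
$$P_x[H]=\int_0^bf_H(\beta)P_{x,\beta}\,d\beta .$$
For each $\beta$, take for $g$ in \eqref{good} the sign of the relevant inner product, and then integrate in $\beta$. We find that for every measurable choice of $H_x\in\mathcal E$, every lift $\zeta'$ and every $y'\in Y$,
\begin{equation}\label{swap}
\int\big|\langle S^{2i}(P_x[H_x]-H_x)(S)\Phi(x_{\zeta'}),\Phi(y')\rangle\big|\,d\mu(x)\le C\eta,\qquad i=0,1.
\end{equation}

Let $\mathcal Lh=(rh'/N-h)'$. For radial $u$ we have $-rD^2u=(ru'/N+u)'$. So, if $h$ vanishes near $\eps$ and at $\rho$, two integrations by parts give
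$$\frac{\rho h'(\rho)}N\,u(\rho)=\int_\eps^\rho\big(rh\,D^2u+u\,\mathcal Lh\big)\,dr .$$
Put $h_r(s)=\chi(r)v(r)F(s)$. By \eqref{ode}, $\frac\rho N\partial_rh_r=-F$ at $r=\rho$, and $rs^2h_r+\mathcal Lh_r=-FT_{r,\rho}$. By Lemma~\ref{odelem}, both $h_r$ and $c\eps\,\mathcal Lh_r$ belong to $\mathcal E$. Apply the last display to $u=P_{x,\beta}(D)\varphi$ and $h(r)=f_{h_r}(\beta)$, and integrate over $0\le\beta\le b$:
$$P_x[F](D)\varphi(\rho)=-\int_\eps^\rho\Big(rD^2P_x[h_r](D)\varphi(r)+P_x[\mathcal Lh_r](D)\varphi(r)\Big)dr .$$
Take $\rho=\rho(x)$. By \eqref{poly}, the left side is an inner product at the pair $(x_\zeta,y)$, and the integrand is one at the pair $(x^r,o)$. By \eqref{swap}, replacing each $P_x[H]$ by $H$ costs at most $C\eta$ in $L_1(\mu)$.
\end{proof}

Put $\delta_j=e^{-c_22^j}$, where $c_2\le c_1$ will be fixed in the next proof. For a nonempty set $H\subset L$, let $\Gamma_j(H)$ be the supremum of the $b\in[0,1]$ for which the closed convex hull of $H$ carries a $(b,\delta_j)$-good measure. This quantity increases with $H$ and decreases with $j$. The main point is that the gains from different scales add up.

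\begin{lemma}\label{growth}
Let $a\ge4^{-j}$, and let $t_1,\dots,t_m\in L$ have mutual distances in $[a,20a]$. If $\emptyset\ne H_l\subset L\cap B(t_l,a/10)$, then
$$\Gamma_j\Big(\bigcup_lH_l\Big)\ge\min\Big(1,\ \min_l\Gamma_{j+2}(H_l)+c_3a2^{j/2}\Big),$$
where $c_3>0$ is absolute.
\end{lemma}

\begin{proof}
We will have $c_3\le c_1/8$. If $\min_l\Gamma_{j+2}(H_l)\le\frac12c_1a2^{j/2}$, apply Lemma~\ref{seed} to one point from each $H_l$. Otherwise fix $b$ with $\frac12c_1a2^{j/2}\le b<\min_l\Gamma_{j+2}(H_l)$, and take $(b,\delta_j^4)$-good measures $\mu_l$ on the closed convex hulls of the $H_l$. Their supports are disjoint, so $\mu=\frac1m\sum\mu_l$ is $(b,\delta_j^4)$-good. We must extend its polynomials to $b<\beta\le b+\ell$, where $\ell=c_3a2^{j/2}\le b/4$.

Let $k=\lceil c_22^j/10\rceil$. Then $12^k\le12\delta_j^{-1/4}$, and $k\ge8$ since $j$ is large. Let $\beta_i=b-i\ell/k$ for $0\le i<k$, and let $\lambda_i$ be the Lagrange coefficients of these nodes at $\beta$. We have $|\lambda_i|\le(2k)^{k-1}/(i!\,(k-1-i)!)$. So the measure $\nu=\delta_\beta-\sum\lambda_i\delta_{\beta_i}$ has norm at most $12^k$. It annihilates the polynomials of degree less than $k$, whence
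$$|e^{-ibs}\hat\nu(s)|\le12^k\min(1,|\ell s|^k/k!)\,e^{\ell|\Im s|},\qquad\hat\nu(s)=\int e^{ius}\,d\nu(u).$$
Set $P_{x,\beta}=\sum\lambda_iP_{x,\beta_i}$. For real $s$ we have $J_\beta-\sum\lambda_iJ_{\beta_i}=s^{-8}\Re\hat\nu$. Hence the left side of \eqref{good} is at most
\begin{equation}\label{err}
12^k\delta_j^4+\langle F(S)V,V\rangle^{1/2},\qquad F(s)=(1+s^2)^2s^{-16}\hat\nu(s)\hat\nu(-s),
\end{equation}
where $V=\frac1m\sum V_l$ and $V_l=\int g(x)\Phi(x_\zeta)\,d\mu_l$.

The function $c\,144^{-k}F$ satisfies the hypothesis of Lemma~\ref{prop}. Lifted points from the supports of different $\mu_l$ are at distance between $4a/5$ and $30a$. So we can estimate each $\langle F(S)V_l,V_{l'}\rangle$, $l\ne l'$, by that lemma with $\eps=a/5$ and by \eqref{Tbound}. The diagonal terms contribute at most $\frac1m\sup_\R F$. Since $u^ke^{-u}\le k!$ for $u\ge0$, and $a\le1$, we also have
$$\sup_{s\in\R}F(s)e^{-ca^2s^2}\le C\,144^k(C\ell^2/a^2k)^k .$$
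Altogether,
$$\langle F(S)V,V\rangle\le C\,144^k\Big(\frac1m+\delta_j^4+e^{-cb^2/a^2}+e^{-cN}+(Cc_3^2/c_2)^k\Big),$$
with constants that do not depend on $c_2$ or $c_3$. Here $b^2/a^2\ge c_1^22^j/4$ and $N\ge c2^j$. Choose $c_2$ so small that each of the first four terms is at most $\delta_j^4$. Then choose $c_3$ so that the last one is at most $e^{-40k}\le\delta_j^4$. Now \eqref{err} is at most $C\delta_j^{7/4}$, which is less than $\delta_j$ for large $j$.
\end{proof}

We recall Talagrand's partitioning theorem \cite[Theorem 2.3.16]{Tal}, with separation parameter $10$, combined with the generic chaining bound. Let $\mathcal F_0\ge\mathcal F_1\ge\dots\ge0$ be increasing set functions on $L$. Suppose that for all $j\ge0$ and $a>0$, and all $t_l,H_l$ ($l\le2^{2^{j+1}}$) placed as in Lemma~\ref{growth},
\begin{equation}\label{tal}
\mathcal F_j\Big(\bigcup_lH_l\Big)\ge c^*a2^{j/2}+\min_l\mathcal F_{j+1}(H_l).
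\end{equation}
Then $w(L)\le C(\mathcal F_0(L)/c^*+\operatorname{diam}L)$.

\begin{proposition}\label{key}
There are $C_0,c>0$ such that, if $w(L)\ge C_0$ and $d\le c$, then $L$ carries a $(\frac12,e^{-c/d^2})$-good measure.
\end{proposition}

\begin{proof}
Let $j_0$ be the largest integer with $2^{j_0}\le d^{-2}$. It suffices to bound $w(L)$ under the assumption $\Gamma_{j_0}(L)<1$. For $j<j_0$ redefine $\Gamma_j=\Gamma_{j_0}$ and put $e_j=2^{j/2}d$. For $j\ge j_0$ put $e_j=2^{-j}$. Let
$$\mathcal F_j=\Gamma_j+\Gamma_{j+1}+\sum_{i\ge j}e_i,\qquad c^*=\min(1,c_3).$$
If $a2^{j/2}\le e_j$, then \eqref{tal} follows from monotonicity. Otherwise $j\ge j_0$ and $a\ge4^{-j}$, and it follows from Lemma~\ref{growth}. Since $\mathcal F_0(L)\le C$, we get $w(L)\le C$.
\end{proof}

Let $\mu$ be the measure just obtained, let $\delta=e^{-c/d^2}$, and fix $x_0\in L$. For $2d\le r\le Z$, the spectral theorem gives a signed measure $\sigma_r$ on $[0,\infty)$ such that
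$$\int F\,d\sigma_r=\int\langle F(S)\Phi(x^r),\Phi(o)\rangle\,d\mu(x).$$
Its norm is at most one and its total mass is $\varphi(r)$. Put $u_\beta(r)=\int P_{x,|\beta|}(D)\varphi(r)\,d\mu(x)$. By \eqref{poly} and \eqref{good},
\begin{equation}\label{weak}
\Big|u_\beta(r)-\int J_\beta\,d\sigma_r\Big|\le\delta,\qquad\Big|D^2u_\beta(r)-\int s^2J_\beta\,d\sigma_r\Big|\le\delta\qquad(|\beta|\le\tfrac12).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Fix $0<\kappa\le1$. Apply Lemma~\ref{cyl} to members of $\mathcal K$, with $\theta\to0$ and $\theta W\to\infty$, and dilate by $\kappa$. We obtain a sequence of instances of our setting in which $n\to\infty$, $d\to0$, $Z\to\kappa$ and $w(L)\to\infty$, and the smooth functions tend to $\varphi(r/\kappa)$. Proposition~\ref{key} applies, with $\delta\to0$.

Put $t=r^2/2$. Along a subsequence, the functions $\int\cos(\beta s)\,d\sigma_r(s)$ converge weak$^*$ on $(0,\kappa^2/2)\times(-\frac12,\frac12)$ to a function $\Psi(t,\beta)$. It is even in $\beta$ and bounded by one. The coefficients of $-D^2$ tend to those of $r^{-1}\partial_r=\partial_t$. So \eqref{weak} gives, in the sense of distributions,
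$$\partial_tI^8\Psi=I^6\big(\Psi-\varphi(\sqrt{2t}/\kappa)\big).$$
Differentiating eight times in $\beta$ shows that $\partial_t\Psi=\partial_\beta^2\Psi$. In particular $\Psi$ is smooth. Substituting back, we find $\Psi(t,0)=\varphi(\sqrt{2t}/\kappa)$. Moreover, since $\|\sigma_r\|\le1$, every test function $f$ satisfies
\begin{equation}\label{pm}
\Big|\int f(\beta)\Psi(t,\beta)\,d\beta\Big|\le\|\hat f\|_\infty .
\end{equation}

Now replace $\Psi$ by $\Psi(\kappa^2t,\kappa\beta)$ and let $\kappa\to0$. By the interior estimates for the heat equation, a subsequence converges locally uniformly to a bounded solution on $(0,\frac12)\times\R$, which we again call $\Psi$. It satisfies \eqref{pm} and $\Psi(t,0)=\varphi(\sqrt{2t})$. By \eqref{pm}, each $\Psi(t_0,\cdot)$ is the Fourier transform of a real even measure $\nu_{t_0}$ of norm at most one. Bounded solutions of the heat equation are unique, so
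$$\varphi\big(\sqrt{2(t_0+t)}\big)=\int e^{-ts^2}\,d\nu_{t_0}(s),\qquad0\le t<\tfrac12-t_0 .$$
As $t_0\to0$, the total mass $\varphi(\sqrt{2t_0})$ tends to one. Hence the negative part of $\nu_{t_0}$ tends to zero in norm. A weak$^*$ limit $\nu\ge0$ then satisfies $\varphi(r)=\int e^{-r^2s^2/2}\,d\nu(s)$ on $(0,1)$, and by continuity on $[0,1]$.
\end{proof}

\subsection{Functions of finite range}

We turn to sets of bounded width. Convexity plays no role here, and a single function serves for all of them.

\begin{theorem}\label{range}
For $0<\rho<1$ there is $C_\rho>0$ with the following property. For every $k\ge1$ there is a continuous nonincreasing function $\varphi$, equal to $e^{-C_\rho kr}$ on $[0,\rho/2]$ and to zero on $[\rho,1]$, which is positive definite on every $X\subset\ell_2$ with $\operatorname{diam}X\le1$ and $w(X)^2\le k$.
\end{theorem}

We may assume that $X\subset\R^n$ is finite and contains $0$. Write $r=|x-y|$, and write $A\preceq B$ if the kernel $B-A$ is positive semidefinite on $X$. Such inequalities between positive semidefinite kernels can be multiplied, by Schur's theorem. Meckes \cite[Corollary 4.1]{Me2} proved that the magnitude of a convex body $K$ is at most $\exp(Cw(K)^{2/3})$. Applied to the convex hull of $tX$, this says that
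\begin{equation}\label{mag}
1\preceq\exp(Ct^{2/3}k^{1/3})\,e^{-tr}\qquad(t>0).
\end{equation}
In the formula $e^{-tr}=(2\pi)^{-1/2}\int_0^\infty e^{-ur^2/2}\,tu^{-3/2}e^{-t^2/2u}\,du$ we can compare the mixing densities. This gives
\begin{equation}\label{dens}
e^{-2r}\preceq2e^{-r},\qquad e^{-s^2r^2/2}e^{-r}\preceq C(1+|s|)^3e^{-r}.
\end{equation}

For $f:X\to\mathbb C$, let $\|f\|$ be the least $A\ge0$ with $f(x)\overline{f(y)}\preceq A^2e^{-r}$. This is a norm, and $\|fg\|\le\sqrt2\,\|f\|\|g\|$ by \eqref{dens}. If $b$ is a square integrable random variable, then the Cauchy--Schwarz inequality, \eqref{mag} and \eqref{dens} give
\begin{equation}\label{fock}
\big\|\E\,b\,e^{is\langle\,\cdot\,,G\rangle}\big\|\le e^{Ck}(1+|s|)^{3/2}(\E|b|^2)^{1/2}\qquad(s\in\R).
\end{equation}
What matters in the next lemma is that the exponent is sublinear in $\lambda$.

\begin{lemma}\label{osc}
For $\lambda\in\R$ and complex numbers $(\alpha_x)_{x\in X}$,
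$$\Big|\sum\alpha_x\overline{\alpha_y}\,e^{i\lambda r^2}\Big|\le\exp\big(Ck(1+|\lambda|/k)^{3/4}\big)\sum\alpha_x\overline{\alpha_y}\,e^{-r}.$$
\end{lemma}

\begin{proof}
Put $\eps=(1+|\lambda|/k)^{-1/3}$ and $T=k\eps^{-2}\log(2/\eps)$. It is enough to prove the inequality with the factor $e^{CT}$. By Sudakov's inequality, $X$ has an $\eps$-net $(x_j)$ with at most $e^{CT}$ points. We first construct a partition of unity $(a_j)$ on $X$ such that $\|a_j\|\le e^{CT}$ and $a_j$ is supported in $X_j=X\cap B(x_j,C\eps)$.

Let $G_1,\dots,G_m$ be independent standard Gaussian vectors, where now $m=\lceil k\eps^{-2}\rceil$. By symmetrization and contraction \cite[Chapters 4 and 6]{LT}, there is an event $\Omega$ of probability at least $\frac12$ on which
$$\Big|\frac1m\sum_l|\langle z,G_l\rangle|-\sqrt{2/\pi}\,|z|\Big|\le C\sqrt{k/m}\le C\eps\qquad(z\in X-X).$$
Take $0\le h\in C_c^\infty(-1,1)$ whose integer translates add up to one. For $q\in\mathbb Z^m$, let $h_q(x)=\prod_lh(\langle x,G_l\rangle/\eps-q_l)$. On $\Omega$, the support of $h_q$ in $X$ has diameter at most $C\eps$. It is empty unless $\|q\|_1\le Cm/\eps$, and there are at most $(C/\eps)^m$ such $q$. Assign each nonempty support to the first $x_j$ within distance $\eps$ of it. Let $a_j$ be the expectation, conditional on $\Omega$, of the sum of the $h_q$ assigned to $x_j$. Apply Fourier inversion to each factor of $h_q$, and note that $\sum y_lG_l$ has the law of $|y|G$. By \eqref{fock},
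$$\|a_j\|\le e^{CT}\int_{\R^m}(1+|y|/\eps)^{3/2}\prod_l|\hat h(y_l)|\,dy\le e^{CT}.$$

Next let $z\in\mathbb C$ and $v\in\R^n$ satisfy $|z|,|v|\le2k\eps^{-3}$, and write $x'=x-x_j$. We claim that
\begin{equation}\label{loc}
\big\|a_j\exp(z|x'|^2+i\langle v,x'\rangle)\big\|\le e^{CT}.
\end{equation}
Put $s=\sqrt k\,\eps^{-2}$, and choose $u\in\mathbb C$ with $u^2=2z+s^2$, so that $|u|\le Cs$. The exponential in \eqref{loc} equals
$$\E\big[e^{\langle v,G\rangle/s-|v|^2/2s^2}e^{is\langle x',G\rangle}\big]\cdot\E e^{u\langle x',G\rangle}.$$
The first factor has norm at most $e^{CT}$ by \eqref{fock}, because $|v|^2/s^2\le4k\eps^{-2}$. For the second, let $W=\max_{x\in X_j}|\langle x',G\rangle|$. Cut off the function $\tau\mapsto e^{u\tau}$ smoothly between $|\tau|=W$ and $|\tau|=W+1$. This does not change the factor on $X_j$. The Fourier transform of the new function, at frequency $y$, is at most $C(1+|y|)^{-3}e^{C(1+|u|)(1+W)}$. Now $\E W\le2\sqrt k$, and $W$ is a $C\eps$-Lipschitz function of $G$. So Gaussian concentration gives $\E e^{CsW}\le\exp(Cs\sqrt k+Cs^2\eps^2)\le e^{CT}$. Fourier inversion and \eqref{fock} prove \eqref{loc}.

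Finally, for $x\in X_j$ and $y\in X_l$ put $y'=y-x_l$ and $v=x_j-x_l$. Then
$$r^2=|v|^2+\big(|x'|^2+2\langle v,x'\rangle\big)+\big(|y'|^2-2\langle v,y'\rangle\big)-2\langle x',y'\rangle .$$
Expand $e^{-2i\lambda\langle x',y'\rangle}$ in tensor powers and use the Cauchy--Schwarz inequality. This bounds $\big|\sum\alpha_x\overline{\alpha_y}\,a_j(x)a_l(y)e^{i\lambda r^2}\big|$ by the geometric mean of two sums of the form
$$\sum\alpha_x\overline{\alpha_y}\,f(x)\overline{f(y)}\,e^{-|\lambda|r^2},$$
where each $f$ is a function as in \eqref{loc}, with $z=|\lambda|\pm i\lambda$. By \eqref{dens}, both sums are at most $e^{CT}\sum\alpha_x\overline{\alpha_y}e^{-r}$. It remains to sum over $j$ and $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Constants in this proof may depend on $\rho$. Let $d_i=\frac{\rho^2}{16}k^{1/4}(k+i)^{-5/4}$, so that $\sum_{i\ge1}d_i\le\rho^2/4$. Let $\eta$ be the convolution of the indicator of $[\rho^2/2,2]$ with the uniform densities on all the intervals $[-d_i,d_i]$, $i\ge1$. Then $\eta$ is nondecreasing on $[0,1]$, vanishes for $u\le\rho^2/4$, equals one on $[\rho^2,1]$, and satisfies $|\eta^{(i)}|\le d_i^{-i}$.

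For $t\ge2$ let $g(u)=\eta(u)e^{-t\sqrt u}$. Cauchy's estimate and the Leibniz rule give $|g^{(i)}|\le e^{-ct}(C/d_i)^i$. Integrate by parts $i$ times, where $i$ is the integer part of $(ck(|\lambda|/k)^{4/5}-k)_+$. We obtain
$$|\hat g(\lambda)|\le\exp\big(-ct+Ck-ck(|\lambda|/k)^{4/5}\big).$$
Since $\frac45>\frac34$, Fourier inversion and Lemma~\ref{osc} give $g(r^2)\preceq e^{Ck-ct}e^{-r}$. By \eqref{mag}, with $t-1$ in place of $t$,
$$g(r^2)\preceq\exp\big(Ck-ct+Ct^{2/3}k^{1/3}\big)\,e^{-tr}.$$
For $t=C_\rho k$ with $C_\rho$ large, the exponent is negative. So $\varphi(r)=e^{-tr}(1-\eta(r^2))$ is positive definite on $X$.
\end{proof}

\subsection{Sharp estimates for convex bodies}

For a single body, the two preceding arguments give bounds of the same order.

\begin{theorem}\label{sharp}
Every convex set $K\subset\ell_2$ of diameter one satisfies
$$e^{-Cw(K)^2}\le\Theta(K)\le Ce^{-cw(K)^2}.$$
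\end{theorem}

For example, let $K$ be $B_q^n$ rescaled to have diameter one. As $n\to\infty$, the order of $-\log\Theta(K)$ is $\log n$ for $q=1$, it is $n^{2-2/q}$ for $1<q\le2$, and it is $n$ for $2\le q\le\infty$.

\begin{proof}
The case $w(K)=\infty$ follows from Theorem~\ref{rigid} (with $\sup\emptyset=0$), and the lower bound from Theorem~\ref{range}. For the upper bound we may assume that $w=w(K)$ is large. Let $\varphi$ be as in the definition of $\Theta(K)$. Apply Lemma~\ref{cyl} with $\theta=\frac1{200}$, and dilate by $\kappa=800C_0/w$. We are in the setting of Proposition~\ref{key}, with $Z=0.9\kappa$, $d=\kappa/200$, $N\ge cw^2$ and $\delta=e^{-cw^2}$. We take the smooth function within $\delta$ of $\varphi(\cdot/\kappa)$, and put $\eps=2d$.

Let $\tau=e^{-c'w^2}$ with $c'$ small. Put $F(s)=(\sin(\tau s)/\tau s)^{12}$ and $\psi(t)=\int F\,d\sigma_{\kappa t}$. Lemma~\ref{prop}, applied to $c\tau^{12}F$, gives
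\begin{equation}\label{psi}
\psi(t)=\int_\eps^{2\eps}\!\int FT_{r,\kappa t}\,d\sigma_r\,dr+O(e^{-cw^2}),\qquad0.1\le t\le0.9 .
\end{equation}
Let $1\le q\le cw^2$. By \eqref{Tbound}, the part $\eps^2s^2>q$ of this integral is $O(e^{-cq})$. The remaining part extends holomorphically to $0.1<\Re t<0.9$, $|\Im t|<0.01$, and is bounded there by $Ce^{Cq}$. Indeed, solve \eqref{ode} along the segment from $\rho=\kappa t$ to $r$. On this segment $|z|$ is monotone and $|dz|\le C\,|d|z||$. So \eqref{aver} gives $|v|\le C\max|p|$, and Gronwall's inequality gives $|p|\le e^{C\eps^2s^2}$.

We now compare $\psi$ with $\varphi$. We have $F=\hat f$ for an even probability density $f$ on $[-12\tau,12\tau]$ with $\|f^{(6)}\|_1\le C\tau^{-6}$. The function $(1-F)/s^2=\int f^{(6)}(\beta)J_\beta\,d\beta$ is bounded by $C\tau^2$. By \eqref{weak}, $U=\int f^{(6)}(\beta)u_\beta\,d\beta$ satisfies
$$|U|\le C\tau^2,\qquad(D^2U)(\kappa t)=\varphi(t)-\psi(t)+O(\tau^{-6}\delta).$$
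Let $\varphi_*,\psi_*$ be the mollifications of $\varphi,\psi$ at scale $\sqrt\tau$. Moving $D^2$ onto the mollifier gives $|\varphi_*-\psi_*|\le Ce^{-cw^2}$ on $[0.2,0.8]$. Consequently, for every $1\le q\le cw^2$, the function $\varphi_*$ is within $Ce^{-cq}$ on $[0.2,0.8]$ of a function $h_q$ that is holomorphic and bounded by $Ce^{Cq}$ on a fixed complex neighborhood of this interval.

Suppose that $|\varphi_*|\le Ce^{-\alpha w^2}$ on a subinterval of length $0.2$. Take $q=\alpha'w^2$, with $\alpha'$ small in terms of $\alpha$. Then $|h_q|\le Ce^{-cq}$ on that subinterval. Its harmonic measure tends to one near it, so the two-constants theorem gives $|h_q|\le Ce^{-cq/2}$ up to an absolute distance from it. The same bound follows for $\varphi_*$. We start from $[0.6,0.8]$, where $\varphi_*=0$, and reach $0.2$ in an absolute number of steps. By monotonicity, $\varphi(\frac14)\le\varphi_*(0.2)\le Ce^{-cw^2}$.
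\end{proof}

\subsection{Metric embeddings}

Let $\mathcal K$ be a family of subsets of $\ell_2$ of diameter one. Call a continuous function $\omega:[0,1]\to[0,\infty)$ a \emph{Hilbertian transform} of $\mathcal K$ if, for each $K\in\mathcal K$, there is a map $j:K\to\ell_2$ with $|j(x)-j(y)|=\omega(|x-y|)$. Schoenberg \cite{Sch} showed that the transforms of the whole space $\ell_2$ are those given by
\begin{equation}\label{bern}
\omega(r)^2=\int_{[0,\infty)}\frac{1-e^{-sr^2}}{1-e^{-s}}\,d\nu(s),
\end{equation}
with $\nu$ finite and positive. The integrand is read as $r^2$ at $s=0$. We can now say exactly when a family of convex sets has no others.

\begin{theorem}\label{embed}
Let $\mathcal K$ be a nonempty family of convex subsets of $\ell_2$ of diameter one, and let $0<\alpha,\rho<1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sup_{K\in\mathcal K}w(K)=\infty$.
\item[(ii)] Every Hilbertian transform of $\mathcal K$ has the form \eqref{bern}.
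\item[(iii)] No nonzero Hilbertian transform of $\mathcal K$ is constant on $[\rho,1]$.
\item[(iv)] There is no Hilbert sphere in which all the spaces $(K,d_2^\alpha)$, $K\in\mathcal K$, embed isometrically.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $\omega$ be a Hilbertian transform. For $\eps>0$ the function $e^{-\eps\omega^2}$ belongs to every $\mathcal P(K)$, so it is a Gaussian mixture by Theorem~\ref{rigid}. Hence $(1-e^{-\eps\omega^2})/\eps$ is an integral as in \eqref{bern}, for a measure of mass at most $\omega(1)^2$. Let $\eps\to0$ and take a weak$^*$ limit on $[0,\infty]$. It has no atom at $\infty$, because $\omega(r)\to0$ as $r\to0$. This proves (ii).

A nonzero function of the form \eqref{bern} is strictly increasing, so (ii) implies (iii). If (i) fails, Theorem~\ref{range} gives a function $\varphi$ that lies in every $\mathcal P(K)$ and vanishes on $[\rho,1]$. Then $\sqrt{1-\varphi}$ is a Hilbertian transform, and (iii) fails.

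Finally, $(K,d_2^\alpha)$ embeds in the sphere of radius $R$ exactly when $1-r^{2\alpha}/2R^2$ belongs to $\mathcal P(K)$. This function is not a Gaussian mixture, since its analytic continuation to $(0,\infty)$ takes negative values. So (i) implies (iv), by Theorem~\ref{rigid}. The converse follows by applying \eqref{cgp} to the symmetric convex hulls of the finite subsets of $K$, after translating $K$ to contain the origin.
\end{proof}

For instance, consider a compact ellipsoid in $\ell_2$ with semiaxes $(a_i)$. Schoenberg's classification holds on it if and only if $\sum a_i^2=\infty$. For a compact box $\prod[0,a_i]$, the condition is $\sum a_i=\infty$. When these sums converge, the set can be mapped into a Hilbert sphere so that the new distance is a continuous nondecreasing function of the old one, and all pairs beyond a prescribed distance become orthogonal.

\end{document}
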